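\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\TA}{{\cal T}}
\newcommand{\inst}{{\cal I}}
\newcommand{\relvars}{\mathit{Relvars}}
\newcommand{\typevars}{\mathit{Typevars}}
\newcommand{\specattrs}{\mathit{Specattrs}}
\newcommand{\constraint}{\mathit{constraint}}
\newcommand{\decl}{\mathit{decl}}
\newcommand{\outvars}{\mathit{Outvars}}
\newcommand{\outatt}{\mathit{outatt}}
\newcommand{\out}{\mathit{out}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\err}{\mathit{err}}
\newcommand{\val}[1]{[\![#1]\!]_{\TA}}
\newcommand{\qed}{\hspace*{1em}\hfill$\blacksquare$}

\newtheorem{theor}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}

\title{A short proof of principal typing \\ for the relational algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
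\maketitle

\begin{abstract}
Van den Bussche and Waller proved that every relational algebra expression
has a computable principal type formula. We give a short, self-contained
proof. An expression is well-typed exactly when one set, built from the input
types by union, intersection and difference, is empty. The principal type
formula can be read off the Venn diagram of the input types, without computing
or unifying type formulas for subexpressions. The construction takes single
exponential time, improving the original doubly exponential bound. For
typable expressions it uses the fewest type variables possible.
\end{abstract}

\section{Introduction}

A relational algebra expression seldom determines the types of its inputs.
Take
$$ \widehat\pi_A(r \times s) \cup u, $$
where $\widehat\pi_A$ drops column $A$. This expression makes sense whenever
$r$ and $s$ share no attribute, one of them has $A$, and $u$ has precisely
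their remaining attributes. Infinitely many choices of types meet these
demands. Can one always describe all such choices, and the output type for
each, by a finite formula?

Van den Bussche and Waller \cite{vw} showed that one can. They introduced
\emph{type formulas} for this purpose, and proved that a \emph{principal} one
can be computed for every expression. Their algorithm finds a type formula for
each subexpression and merges the results. Merging needs a solver for systems
of set equations, and a procedure that makes a formula mention a new
attribute. Each has its own correctness proof, and the second depends on an
invariant of the formulas that the algorithm generates. A final induction over
the operators assembles these parts.

In this paper we prove the same theorem, for the same operators and the same
type formulas, without the solver, the extension procedure or the invariant.
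The idea is to run the type checker without stopping at errors, collecting the
attributes that violate some rule. The collected set and the output type are
both Boolean combinations of the input types and of constant sets. So whether
an attribute belongs to either depends only on its name and on the region of
the Venn diagram of input types in which it lies. The name matters only if the
expression mentions it. We therefore take one Boolean constraint for each
mentioned attribute, and one type variable for each region in which the other
attributes cause no error. This is already the principal type formula.

The whole proof consists of Sections~\ref{secterms}, \ref{secalg} and
\ref{seccorrect}, and uses no outside result. It also gives a single
exponential time bound, where \cite{vw} states a doubly exponential one and
asks whether it can be lowered.

The ingredients have a long history. Splitting a Boolean combination of sets
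into regions goes back to Boole \cite{boole}. Collecting all constraints before
solving any is a standard way to simplify type inference; see Wand \cite{wand}.
Recording the presence of each mentioned field separately, while treating all
other fields uniformly, is familiar from R\'emy's record types \cite{remy}.
Van den Bussche and Waller themselves liken their declarations to Venn
diagrams, and they observe that typing is preserved when types are restricted
to a set containing the mentioned attributes. Their conference paper
\cite{vwpods} also discusses a connection with monadic logic; all our
comparisons are with the full version \cite{vw}.

Among later work, the closest is that of Vansummeren \cite{vansummeren}, who
relates typability to constraint satisfaction and proves it NP-complete. To our
recollection his analysis also considers attributes one at a time, and we do
not claim that idea. It is applied there to a decision problem, whereas we have
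to describe all typings. Van den Bussche and Vansummeren \cite{nnrc} give a
logic-based solution of type inference for the named nested relational
calculus, and Nagy \cite{nagy} treats a language with user-defined relational
operators. What we add is a direct construction of the type formulas of
\cite{vw}, with its short verification.

\section{Preliminaries}

The definitions in this section and in Section~\ref{secdefs} are those of
\cite{vw}.

\subsection{Types and expressions}

Fix disjoint infinite supplies of \emph{relation variables} $r,s,\ldots$,
\emph{attribute names} $A,B,\ldots$, and \emph{type variables} $a,b,\ldots$
A \emph{type} is a finite set of attribute names. A \emph{type assignment}
$\TA$ gives a type $\TA(r)$ to each of finitely many relation variables $r$.

\emph{Expressions} are generated by
\begin{eqnarray*}
e & \to & r \mid (e \cup e) \mid (e - e) \mid (e \Join e) \mid (e \times e) \\
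& \mid & \sigma_{\theta(X)}(e) \mid \pi_X(e) \mid \rho_{A/B}(e)
\mid \widehat\pi_A(e),
\end{eqnarray*}
where $X$ is a finite set of attribute names and $\theta(X)$ is a selection
predicate mentioning the attributes in $X$. We write $\relvars(e)$ and
$\specattrs(e)$ for the sets of relation variables and of attribute names that
occur in $e$.

\subsection{Well-typed expressions}

Let $\TA$ be defined on at least $\relvars(e)$. The judgment
$\TA \vdash e:\tau$ is defined inductively by the table below. It holds when
the operands $e_i$ of $e$ have types $\tau_i$ under $\TA$, the side condition
is met, and $\tau$ is the type in the last column.
$$ \begin{array}{l|l|l}
e & \text{side condition} & \text{type} \\ \hline
r & \text{none} & \TA(r) \\
e_1 \cup e_2,\ e_1 - e_2 & \tau_1 = \tau_2 & \tau_1 \\
e_1 \Join e_2 & \text{none} & \tau_1 \cup \tau_2 \\
e_1 \times e_2 & \tau_1 \cap \tau_2 = \emptyset & \tau_1 \cup \tau_2 \\
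\sigma_{\theta(X)}(e_1) & X \subseteq \tau_1 & \tau_1 \\
\pi_X(e_1) & X \subseteq \tau_1 & X \\
\rho_{A/B}(e_1) & A \in \tau_1,\ B \notin \tau_1 &
  (\tau_1 \setminus \{A\}) \cup \{B\} \\
\widehat\pi_A(e_1) & A \in \tau_1 & \tau_1 \setminus \{A\}
\end{array} $$
There is at most one such $\tau$. If there is one, $e$ is \emph{well-typed
under $\TA$}. We call $e$ \emph{typable} if it is well-typed under some $\TA$.

\section{An example of a type formula} \label{secexample}

The expression $e = \widehat\pi_A(r \times s) \cup u$ from the Introduction has
the type formula
$$ \begin{array}{lcl}
r:a_1 \qquad s:a_2 \qquad u:a_1a_2 & \mapsto & e:a_1a_2 \\
A:\neg(r \land s) \land (r \lor s) \land \neg u && A:{\bf false}.
\end{array} $$
In the first line, $a_1$ and $a_2$ range over disjoint types not containing
$A$, and juxtaposition means union. The second line deals with $A$, reading $r$
as ``the type of $r$ contains $A$,'' and likewise for $s$ and $u$. Its left
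half says where $A$ may be placed in the input. Its right half says when $A$
appears in the output, which here is never.

Note that $a_1$ holds the attributes that occur in exactly $r$ and $u$, and
$a_2$ those that occur in exactly $s$ and $u$. An attribute other than $A$ that
occurs in the input in any other pattern causes a type error. Our construction
will choose its type variables in just this way.

\section{Type formulas --- Formal definitions} \label{secdefs}

\subsection{Syntax}

A \emph{type formula} for an expression $e$ consists of:
\begin{enumerate}
\item a finite set $\typevars$ of type variables, a subset $\decl(r)$ of it for
each $r \in \relvars(e)$, and one more subset $\outvars$;
\item a finite set $\specattrs \supseteq \specattrs(e)$ of \emph{special
attributes}, and for each $A \in \specattrs$ two Boolean formulas
$\constraint(A)$ and $\outatt(A)$ over $\relvars(e)$.
\end{enumerate}
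(In \cite{vw}, the part that omits $\outvars$ and $\outatt$ is called the type
context.) For a set $S$ of relation variables, $S \models \varphi$ means that
$\varphi$ holds when exactly the members of $S$ are true.

\subsection{Semantics}

An \emph{instantiation} $\inst$ of a type formula chooses
\begin{enumerate}
\item a type $\inst(a)$ for each $a \in \typevars$, these types being disjoint
from each other and from $\specattrs$; and
\item a set $\inst(A) \subseteq \relvars(e)$ for each $A \in \specattrs$, with
$\inst(A) \models \constraint(A)$.
\end{enumerate}
Its \emph{image} $\TA$, a type assignment on $\relvars(e)$, and its
\emph{output type} $\tau$ are given by
\begin{align*}
\TA(r) &= \bigcup_{a \in \decl(r)} \inst(a) \ \cup\
  \{A \in \specattrs \mid r \in \inst(A)\}, \\
\tau &= \bigcup_{a \in \outvars} \inst(a) \ \cup\
  \{A \in \specattrs \mid \inst(A) \models \outatt(A)\}.
\end{align*}

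\begin{defin} \rm
A type formula for $e$ is \emph{principal} if, for all type assignments $\TA$
on $\relvars(e)$ and all types $\tau$, we have $\TA \vdash e:\tau$ exactly when
some instantiation has image $\TA$ and output type $\tau$.
\end{defin}

We can now state the theorem to be proved.

\begin{theor}[Van den Bussche and Waller \cite{vw}] \label{theormain}
There is an algorithm that, given any relational algebra expression $e$,
returns a principal type formula for $e$.
\end{theor}

\section{Typing by set terms} \label{secterms}

A \emph{set term} is built with $\cup$, $\cap$ and $\setminus$ from relation
variables and \emph{constants}, which are finite sets of attribute names. Its
value $\val{t}$ is obtained by substituting $\TA(r)$ for each $r$.

To each expression $e$ we attach a term $\out(e)$ for its type, and a term
$\bad(e)$ for the attributes that violate the side condition of its outermost
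operator. Here $t_i$ abbreviates $\out(e_i)$.
$$ \begin{array}{l|l|l}
e & \bad(e) & \out(e) \\ \hline
r & \emptyset & r \\
e_1 \cup e_2,\ e_1 - e_2 & (t_1 \setminus t_2) \cup (t_2 \setminus t_1)
  & t_1 \\
e_1 \Join e_2 & \emptyset & t_1 \cup t_2 \\
e_1 \times e_2 & t_1 \cap t_2 & t_1 \cup t_2 \\
\sigma_{\theta(X)}(e_1) & X \setminus t_1 & t_1 \\
\pi_X(e_1) & X \setminus t_1 & X \\
\rho_{A/B}(e_1) & (\{A\} \setminus t_1) \cup (\{B\} \cap t_1) &
  (t_1 \setminus \{A\}) \cup \{B\} \\
\widehat\pi_A(e_1) & \{A\} \setminus t_1 & t_1 \setminus \{A\}
\end{array} $$
Let $\err(e)$ be the union of the terms $\bad(e')$ over all subexpressions $e'$
of $e$, including $e$ itself.

\begin{lemma} \label{lemterms}
$\TA \vdash e:\tau$ if and only if $\val{\err(e)} = \emptyset$ and
$\val{\out(e)} = \tau$.
\end{lemma}
{\bf Proof.} By induction on $e$. If some operand $e_i$ is not well-typed, then
$\val{\err(e_i)} \neq \emptyset$, and both sides fail. Otherwise every
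$\val{\err(e_i)}$ is empty and $e_i$ has type $\val{t_i}$. Then
$\val{\err(e)} = \val{\bad(e)}$. Comparing the two tables row by row, this set
is empty exactly when the side condition holds, and $\val{\out(e)}$ is the
prescribed type. \qed

\bigskip
Membership in a set term is a Boolean condition. Define the \emph{region} of an
attribute $A$ under $\TA$ as
$$ \TA_A := \{ r \mid A \in \TA(r) \}. $$
Turn a set term $t$ into a Boolean formula $t^A$ by writing $\lor$, $\land$,
$\land\neg$ for $\cup$, $\cap$, $\setminus$, and replacing each constant by
{\bf true} if it contains $A$ and by {\bf false} if not. By the definitions of
union, intersection and difference,
\begin{equation} \label{eqmember}
A \in \val{t} \iff \TA_A \models t^A.
\end{equation}
Let $t^\circ$ be defined like $t^A$, but with all constants replaced by
{\bf false}. Each of the three connectives is false when both its arguments
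are, so
\begin{equation} \label{eqempty}
\emptyset \not\models t^\circ.
\end{equation}

\section{Principal type inference algorithm}

\subsection{The algorithm} \label{secalg}

Given $e$, put $K := \specattrs(e)$, and compute $\err := \err(e)$ and
$\out := \out(e)$. Call a set $S \subseteq \relvars(e)$ \emph{admissible} if it
is nonempty and $S \not\models \err^\circ$. Return the type formula $\Phi_e$
that has one type variable $a_S$ for each admissible $S$, has $K$ as its set of
special attributes, and has
$$ \begin{array}{rclcrcl}
\decl(r) & := & \{a_S \mid r \in S\}, & \quad &
\outvars & := & \{a_S \mid S \models \out^\circ\}, \\[1ex]
\constraint(A) & := & \neg\, \err^A, &&
\outatt(A) & := & \out^A.
\end{array} $$

\subsection{Examples}

For $e = \widehat\pi_A(r \times s) \cup u$ we get
$\out = (r \cup s) \setminus \{A\}$ and, omitting empty constants,
$$ \err = (r \cap s) \cup (\{A\} \setminus (r \cup s))
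\cup (\out \setminus u) \cup (u \setminus \out). $$
Thus $\neg\,\err^\circ$ is equivalent to
$\neg(r \land s) \land (u \leftrightarrow (r \lor s))$. The admissible sets are
$\{r,u\}$ and $\{s,u\}$, and both satisfy $\out^\circ$. Further, $\out^A$ is
equivalent to {\bf false}, and $\neg\,\err^A$ to
$\neg(r \land s) \land (r \lor s) \land \neg u$. We recover the formula of
Section~\ref{secexample}.

For $\sigma_{A<5}(r \Join s) \Join ((r \times u) - v)$, the opening example of
\cite{vw}, the formula $\neg\,\err^\circ$ is equivalent to
$\neg(r \land u) \land (v \leftrightarrow (r \lor u))$. Its nonempty models are
$$ \{r,v\}, \quad \{u,v\}, \quad \{r,s,v\}, \quad \{s,u,v\}, \quad \{s\}. $$
These correspond, in order, to the five type variables given there.

\subsection{Correctness proof} \label{seccorrect}

We prove Theorem~\ref{theormain} by showing that $\Phi_e$ is principal. By
Lemma~\ref{lemterms} and (\ref{eqmember}), $\TA \vdash e:\tau$ holds if and
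only if every attribute name $A$ satisfies
\begin{equation} \label{eqlocal}
\TA_A \not\models \err^A \qquad \text{and} \qquad
(A \in \tau \iff \TA_A \models \out^A).
\end{equation}
All constants in $\err$ and $\out$ are subsets of $K$. So for $A \notin K$ we
have $\err^A = \err^\circ$ and $\out^A = \out^\circ$.

\paragraph{From instantiations to typings.}
Let $\inst$ be an instantiation of $\Phi_e$ with image $\TA$ and output type
$\tau$. We check (\ref{eqlocal}). Each attribute $A$ lies in at most one of the
sets $K$ and $\inst(a_S)$, which leaves three cases.
\begin{itemize}
\item If $A \in K$, then $\TA_A = \inst(A)$. This set satisfies
$\constraint(A) = \neg\,\err^A$. It satisfies $\outatt(A) = \out^A$ exactly
when $A \in \tau$.
\item If $A \in \inst(a_S)$, then $\TA_A = \{r \mid a_S \in \decl(r)\} = S$.
Being admissible, $S$ falsifies $\err^\circ$. It satisfies $\out^\circ$ exactly
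when $a_S \in \outvars$, that is, when $A \in \tau$.
\item Otherwise $\TA_A = \emptyset$ and $A \notin \tau$, so (\ref{eqlocal})
follows from (\ref{eqempty}).
\end{itemize}
Hence $\TA \vdash e:\tau$.

\paragraph{From typings to instantiations.}
Let $\TA$ be a type assignment on $\relvars(e)$ with $\TA \vdash e:\tau$. Put
$$ \inst(A) := \TA_A \quad (A \in K), \qquad\qquad
\inst(a_S) := \{ A \notin K \mid \TA_A = S \}. $$
The sets $\inst(a_S)$ are disjoint from each other and from $K$. They are
finite, since $S$ contains some $r$ and then $\inst(a_S) \subseteq \TA(r)$. By
(\ref{eqlocal}), $\inst(A) \models \constraint(A)$ for $A \in K$. So $\inst$ is
an instantiation.

Again by (\ref{eqlocal}), the region of any $A \notin K$ is either empty or
admissible. The three cases above therefore show that every attribute has the
same region under the image of $\inst$ as under $\TA$. Thus the image is $\TA$.
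By the first half of the proof, the output type of $\inst$ is a type of $e$
under $\TA$, so it equals $\tau$. \qed

\subsection{Complexity and typability}

Untypable expressions needed no separate treatment: for them, $\Phi_e$ simply
has no instantiation. Since all type variables may be instantiated by
$\emptyset$, this happens exactly when $\neg\,\err^A$ is unsatisfiable for some
$A \in K$.

\begin{propo}
If $e$ has length $n$ and contains $m$ relation variables, then $\Phi_e$ can be
computed in time $2^m n^{O(1)}$. Each of its Boolean formulas has size
$O(n^2)$.
\end{propo}
{\bf Proof.} No entry in the $\out$ column uses a $t_i$ twice. Hence all terms
$\out(e')$ and $\bad(e')$ have size $O(n)$, and $\err$ has size $O(n^2)$. It
remains to write down two formulas for each $A \in K$, and to evaluate
$\err^\circ$ and $\out^\circ$ on $2^m - 1$ sets. \qed

\begin{propo}
If $e$ is typable, no principal type formula for $e$ has fewer type variables
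than $\Phi_e$.
\end{propo}
{\bf Proof.} Let $\Psi$ be principal for $e$, and let $S$ be admissible. Take a
type assignment under which $e$ is well-typed, and an attribute $B$ that does
not occur in it and is not special in $\Psi$. Add $B$ to the types of the
members of $S$. This changes only the region of $B$, which becomes $S$. As
$B \notin K$, Lemma~\ref{lemterms} and (\ref{eqmember}) show that $e$ is still
well-typed. So the new assignment is the image of an instantiation $\inst$ of
$\Psi$. Since $B$ is not special and $S \neq \emptyset$, we have
$B \in \inst(a)$ for exactly one type variable $a$, and then
$S = \{r \mid a \in \decl(r)\}$ in $\Psi$. Distinct admissible sets thus
require distinct type variables. \qed

\bigskip
For $r_1 \Join \cdots \Join r_m$ every nonempty set is admissible, so every
principal type formula has at least $2^m - 1$ type variables. The factor $2^m$
in the running time is therefore unavoidable in the worst case.

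\section{Concluding remarks}

The particular operators matter only in Lemma~\ref{lemterms}.
Theorem~\ref{theormain} therefore extends to any operator whose side condition
and result type can be written as a further row of set terms. The semijoin has
$\bad = \emptyset$ and $\out = t_1$. Division, with side condition
$\tau_2 \subseteq \tau_1$, has $\bad = t_2 \setminus t_1$ and
$\out = t_1 \setminus t_2$. The latter falls outside the invariant used in
\cite{vw}, which requires every output variable to lie in some
$\decl(r) \subseteq \outvars$.

The argument does need each rule to constrain attributes independently of one
another. If attributes also carried value types, renaming would pass a value
type from one attribute to another, and that dependency would have to be
handled separately.

\end{document}
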